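\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\An}[1][n]{\mathcal{A}^{(#1)}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Varieties of chromatic characteristic classes]
{Varieties of chromatic characteristic classes\\ for complex oriented theories}
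\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Hunton and Schuster described the variety of the subring of mod $p$
cohomology of a finite group defined by completed Johnson--Wilson theory.
We prove their formula for every Landweber exact spectrum and every compact
Lie group. Among complex oriented theories with even Noetherian
coefficients, we determine exactly those for which such a formula holds.
One obstruction is the presence of elements killed by both $p$ and $v_1$.
The construction that detects it also gives, at every prime including $2$,
a finite $p$-group with odd degree Morava $K(n)$-cohomology for all
$n\geqslant2$.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Let $G$ be a compact Lie group and write $H^*(-)$ for mod $p$ cohomology.
A spectrum $E$, with $\Omega$-spectrum $\E_*$, determines a subring
$\Ch_E(G)$ of $H^*(BG)$, generated by the classes pulled back along maps
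$BG\to\E_{2r}$, $r\in\Z$. These subrings were introduced by Green, Hunton
and Schuster \cite{GHS}. This paper determines the range of validity of
their description of the associated varieties.

Fix an algebraically closed field $\Bbbk$ of characteristic $p$, and let
$\var(R)$ be the variety of algebra maps $R\to\Bbbk$. For
$1\leqslant n\leqslant\infty$, the category $\An$ of Green and Leary
\cite{GL} has as objects the elementary abelian $p$-subgroups of $G$. Its
morphisms are the injections which agree with a conjugation on each subgroup
of rank at most $n$. Put
$$X_n(G)=\colim_{V\in\An}\var(H^*(BV)).$$
Quillen \cite{Quillen} proved that $X_\infty(G)=\var(H^*(BG))$, so each
$X_n(G)$ is a quotient of this variety. We say that $E$ \emph{realises}
$X_n(G)$ if the restriction map $\var(H^*(BG))\to\var(\Ch_E(G))$ induces a
homeomorphism $X_n(G)\to\var(\Ch_E(G))$.

Complex $K$-theory realises $X_1(G)$ \cite{GL,GHS}. The main theorem of
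\cite{GHS} is that $\widehat{E(n)}$ realises $X_n(G)$ for finite $G$.
Hunton and Schuster \cite{HuS} deduced the same for $E(n)$, and asked for a
proof independent of the character theory of \cite{HKR}. Extending work of
Yagita \cite{Yagita}, they also showed that complex oriented theories with
a Thom map to $H\F$ realise $X_\infty(G)$. Powell \cite{Powell} extended the
theorem on $\widehat{E(n)}$ to Borel constructions of finite $G$-complexes.
These last results are all for finite groups.

\medskip
Let $v_i\in MU^*$ be the coefficient of $x^{p^i}$ in the $p$-series
$[p](x)$, so that $v_0=p$, and let $I_n=(v_0,\ldots,v_{n-1})$. The
\emph{height} of an $MU$-module spectrum $E$ is the supremum of the $n$ with
$E^*\neq I_nE^*$. As in \cite{GHS}, coefficients are assumed to lie in even
degrees.

\begin{thm}\label{thm:exact}
A Landweber exact spectrum of height $n$, where
$1\leqslant n\leqslant\infty$, realises $X_n(G)$ for every compact Lie group
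$G$.
\end{thm}

No completeness, finiteness or ring structure is required, and the proof
does not use \cite{HKR}. There is a version for Borel constructions,
Proposition~\ref{prop:borel}.

One would like to drop exactness as well. This is not always possible, but
we can say precisely when it is. By a \emph{Noetherian theory} we mean an
associative ring spectrum $E$ with a central map of ring spectra $MU\to E$,
such that $E^*$ is commutative, Noetherian and even. This includes $K(n)$ at
every prime. For a homogeneous prime $\fq$ of an $MU^*$-algebra, let
$h(\fq)$ be the least $i$ with $v_i\notin\fq$. If $E$ has finite height,
define its \emph{width} by
$$w(E)=\max\{h(\fm)-h(\fq):\ \fq\subset\fm
\text{ homogeneous primes of }E^*\}.$$
The width is at most the height.

\begin{thm}\label{thm:class}
Let $E$ be a Noetherian theory of height $n\geqslant1$. If $n=\infty$, then
$E$ realises $X_\infty(G)$ for every compact Lie group $G$. If $n$ is finite,
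the following are equivalent.
\begin{enumerate}
\item $E$ realises $X_n(G)$ for every compact Lie group $G$.
\item There is an $m$, $1\leqslant m\leqslant\infty$, such that $E$ realises
$X_m(G)$ for every finite group $G$.
\item $w(E)=n$, and no non-zero element of $E^*$ is killed by both $p$ and
$v_1$.
\end{enumerate}
\end{thm}

This follows from two sharp bounds. Let $\alpha,\beta\colon W\to G$ be
homomorphisms from an elementary abelian $p$-group. Call them
\emph{$E$-equivalent} if $\alpha^*$ and $\beta^*$ agree on $\Ch_E(G)$, and
\emph{$r$-conjugate} if they are conjugate on each subgroup of $W$ of rank at
most $r$.

\begin{thm}\label{thm:sharp}
Let $E$ be a Noetherian theory of finite height $n\geqslant1$, and let
$1\leqslant r<\infty$.
\begin{enumerate}
\item If $r\leqslant w(E)$, then $E$-equivalence implies $r$-conjugacy in
every compact Lie group. Otherwise this implication fails in some finite
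group.
\item If $r\geqslant n$ and no non-zero element of $E^*$ is killed by both
$p$ and $v_1$, then $r$-conjugacy implies $E$-equivalence in every compact
Lie group. Otherwise this implication fails in some finite group.
\end{enumerate}
\end{thm}

In particular, for $n\geqslant2$ there is no bound on the rank of the
subgroups needed to control $\Ch_{K(n)}(G)$. The groups which show this have
a further application.

\begin{cor}\label{cor:odd}
For every prime $p$ there is a finite $p$-group $H$ such that
$K(n)^{\rm odd}(BH)\neq0$ for all $2\leqslant n<\infty$.
\end{cor}

For odd $p$, groups with odd Morava $K$-theory were found by Kriz
\cite{Kriz} and by Kriz and Lee \cite{KL}. The case $p=2$ is recorded as open
in \cite{Bak}, and we know of no earlier example.

We do not classify theories which are neither exact nor Noetherian. Nor do
we give a group theoretic description of $\var(\Ch_E(G))$ when condition (3)
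of Theorem~\ref{thm:class} fails.

\medskip
The paper is organised as follows. Section~\ref{sec:equiv} reduces the
problem to comparing the two equivalence relations.
Section~\ref{sec:transfer} constructs classes which separate non-conjugate
homomorphisms, and section~\ref{sec:ring} studies the ring $E^*(BW)$.
Theorem~\ref{thm:exact} is proved in section~\ref{sec:exact}.
Sections~\ref{sec:noeth} and~\ref{sec:torsion} prove the remaining results,
and section~\ref{sec:examples} contains examples.

Throughout, $W$ is an elementary abelian $p$-group of finite rank and $W^*$
is its character group. We write $e(\rho)$ for the $MU$-Euler class of a
representation $\rho$, and put $e_W=\prod_{1\neq\chi\in W^*}e(\chi)$. A
cohomology class is \emph{phantom} if it vanishes on every finite subcomplex.

\section{$E$-equivalence and varieties}\label{sec:equiv}

The results of this section hold for any spectrum $E$. The first takes the
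place of the Hopf ring calculation in \cite[\S4]{GHS}. It uses Lannes's
theorem \cite{Lannes}, \cite[8.1.1]{Schwartz}: if $Y$ is connected and
nilpotent, with finite fundamental group and $H^*(Y)$ of finite type, then
maps $BW\to Y$ are determined up to homotopy by their effect on $H^*$.

\begin{lemma}\label{lem:phantom}
Classes $y,y'\in\widetilde E^r(BW)$ induce the same homomorphism
$H^*(\E_r)\to H^*(BW)$ if and only if $y-y'$ is phantom. Hence $\alpha$ and
$\beta$ are $E$-equivalent if and only if $\alpha^*x-\beta^*x$ is phantom for
all $x\in E^{\rm even}(BG)$.
\end{lemma}

\begin{proof}
Maps which are homotopic on every skeleton agree in cohomology. Conversely,
suppose that $y-y'$ is non-zero on a finite skeleton. The stable inclusion
of this skeleton has $p$-power order, so it factors through a finite spectrum
$F$ whose homotopy groups are finite $p$-groups. Then $y-y'$ has non-zero
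image in $E^r(F)=\pi_0(\Sigma^rE\wedge DF)$.

Choose a homomorphism $E^r(F)\to\mathbb{Q}/\Z$ which is non-zero on this
image. It corresponds to a map $g$ from $\Sigma^rE$ to the Brown--Comenetz
dual $I(DF)$. The composite $g(y-y')$ is non-zero on $F$, since evaluating it
on the unit of $F\wedge DF$ returns the chosen non-zero value. The base
component of $\Omega^\infty I(DF)$ is a simple space with finitely many
non-zero homotopy groups, all finite $p$-groups. By Lannes's theorem $gy$ and
$gy'$ differ in cohomology, and hence so do $y$ and $y'$.

For the last statement, subtract from $x$ its value at the base point. This
only translates the components of $\E_r$.
\end{proof}

The next result is a variant of \cite[6.1]{GL}; see also \cite{HLS,Powell}.
We give a proof because $\Ch_E(G)$ need not be large in the sense of
\cite{GL}.

\begin{prop}\label{prop:var}
Let $1\leqslant n\leqslant\infty$. Then $E$ realises $X_n(G)$ if and only if
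$E$-equivalence and $n$-conjugacy coincide on $\Hom(W,G)$ for every $W$.
\end{prop}

\begin{proof}
Identify $\var(H^*(BW))$ with $W\otimes\Bbbk$. Call a point \emph{generic} if
it lies in $S\otimes\Bbbk$ for no proper subgroup $S$. Every $W$ has generic
points. Any two points of $\var(H^*(BG))$ come from points
$u_i\in W_i\otimes\Bbbk$, and $u=(u_1,u_2)$ is generic for some subgroup $W$
of $W_1\times W_2$. So the two points have the form $\alpha_*u$ and
$\beta_*u$ with $u$ generic.

Such points have the same image in $X_n(G)$ exactly when $\alpha$ and $\beta$
are $n$-conjugate. Indeed, they are generic points of $\alpha(W)$ and
$\beta(W)$. The colimit identifies them exactly when an isomorphism $f$ in
$\An$ takes one to the other, and by genericity this means $f\alpha=\beta$.

They have the same image in $\var(\Ch_E(G))$ exactly when $\alpha$ and
$\beta$ are $E$-equivalent. To see this, consider the ideal of $H^*(BW)$
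generated by the $\alpha^*y-\beta^*y$ with $y\in\Ch_E(G)$. It is closed under
Steenrod operations. If it is non-zero, it therefore contains a non-nilpotent
element (for odd $p$, apply Milnor primitives). By Serre's theorem
\cite[Proposition~1]{Serre} its zero set is then a union of proper
$\F$-rational subspaces, and so misses $u$.

This proves necessity. If the two relations coincide, then only the trivial
homomorphism is $E$-equivalent to the trivial homomorphism. So the positive
degree elements of $\Ch_E(G)$ vanish simultaneously only at the origin of
$\var(H^*(BG))$. As $H^*(BG)$ is finitely generated, it is a finite
$\Ch_E(G)$-module. The map of varieties is thus closed and surjective, and
$\var(\Ch_E(G))$ and $X_n(G)$ are the same quotient space.
\end{proof}

\section{Transfers of Euler classes}\label{sec:transfer}

Transfers of Chern classes were used in \cite[\S8]{GL} to separate points for
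finite groups. Here we transfer from a centraliser, with an auxiliary torus
as parameter. This works for all compact Lie groups and introduces no
multiplicities.

\begin{defn}
An $MU$-module spectrum $E$ \emph{sees rank $r$} if, for $W$ of rank $r$ and
every $N$, there is a $c\in E^{\rm even}$ such that $e_W^Nc$ is not phantom.
\end{defn}

\begin{prop}\label{prop:sep}
If $E$ sees rank $r$, then $E$-equivalent homomorphisms into a compact Lie
group are $r$-conjugate.
\end{prop}

\begin{proof}
Precomposition preserves $E$-equivalence. So it is enough to show that
non-conjugate $\alpha,\beta\colon W\to G$, with $W$ of rank $r$, are not
$E$-equivalent. Embed $W$ in $\T=(S^1)^r$, let $C$ be the centraliser of
$\alpha(W)$, and put $L=\T\times C$. The graph $\Delta$ of $\alpha$ is a
central subgroup of $L$.

For $\gamma=\alpha,\beta$, let $W$ act on $G/C$ through $\gamma$ and choose
an equivariant triangulation. For $\gamma=\alpha$ take the identity coset to
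be a vertex. In each orbit of open simplices $\sigma$ choose a point $gC$,
with stabiliser $W_\sigma$, and put
$$B_\sigma=\{(w,g^{-1}\gamma(w)g):w\in W_\sigma\}\leqslant L.$$
Then $B_\sigma\supset\Delta$ only if $W_\sigma=W$ and
$g^{-1}\gamma g=\alpha$. This never happens for $\gamma=\beta$. For
$\gamma=\alpha$ it happens just at the identity coset, where
$B_\sigma=\Delta$.

If a closed subgroup $B\leqslant L$ does not contain $\Delta$, then $\Delta$
acts non-trivially on $L/B$. By the Peter--Weyl theorem, $L$ has an
irreducible representation with a non-zero $B$-fixed vector on which $\Delta$
acts by a non-trivial character. Taking a finite sum gives a representation
$\rho$ of $L$ with $\rho^\Delta=0$ and with $\rho^{B_\sigma}\neq0$ whenever
$B_\sigma\neq\Delta$. Consider the Becker--Gottlieb transfer
$$z=\Tr_L^{\T\times G}e(\rho)\in MU^{\rm even}(B\T\times BG).$$
By additivity of the transfer over equivariant cells
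\cite{Feshbach}, \cite[IV]{LMS}, the restriction of $z$ to the graph of
$\gamma$ is
$$\sum_\sigma(-1)^{\dim\sigma}\Tr_{W_\sigma}^W e(\rho|_{B_\sigma}).$$
This is $e(\rho|_\Delta)$ for $\gamma=\alpha$, and $0$ for $\gamma=\beta$.

Write $z=\sum_Ix^It_I$ in $MU^*(BG)[\![x_1,\ldots,x_r]\!]$. Then
$$e(\rho|_\Delta)=\sum_Ix^I(\alpha^*t_I-\beta^*t_I),$$
and the sum is finite on each skeleton of $BW$. If $\alpha$ and $\beta$ were
$E$-equivalent, Lemma~\ref{lem:phantom} applied to the classes $t_Ic$ would
make $e(\rho|_\Delta)c$ phantom for all $c\in E^{\rm even}$. But
$\rho|_\Delta$ is a sum of non-trivial characters, so its Euler class divides
a power of $e_W$.
\end{proof}

\section{The ring $E^*(BW)$}\label{sec:ring}

Here $E$ is a Noetherian theory of finite height $n$. Put $R=E^*$ and
$A_W=E^*(BW)$. Let $x_1,\ldots,x_r$ be the Euler classes of a basis of $W^*$,
and let $\fa$ be the ideal they generate. Power series over graded rings are
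taken in the graded sense. For a maximal homogeneous ideal $\fm$ of $R$, let
$\widehat R_\fm$ be the completion of the ungraded local ring $R_\fm$. The
material is largely standard; compare \cite{GS,HKR}.

\begin{lemma}\label{lem:ring}
{\rm (a)} The ring $A_W$ is $R[\![x_1,\ldots,x_r]\!]/([p](x_1),\ldots,
[p](x_r))$. It is Noetherian, with maximal homogeneous ideals $\fm+\fa$, and
it embeds in the product of its completions at these. The completion at
$\fm+\fa$ is free over $\widehat R_\fm$ on the monomials with all exponents
less than $p^{h(\fm)}$.

{\rm (b)} The tower of $E$-cohomology rings of the skeleta of $BW$ is
pro-isomorphic to $\{A_W/\fa^k\}$. In particular, $A_W$ has no non-zero
phantom classes.
\end{lemma}

\begin{proof}
(a) The displayed quotient is Noetherian and is $\fa$-adically complete in
each degree. This gives its maximal homogeneous ideals and the embedding.
Over $\widehat R_\fm$, Weierstrass preparation writes $[p](x)$ as a unit
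times a monic polynomial of degree $p^{h(\fm)}$. This proves freeness, and
shows that the $[p](x_i)$ form a regular sequence. The Gysin sequences for
the circle bundles $B\Z/p\to\mathbb{C}P^\infty$ now identify the quotient
with $A_W$.

(b) Let $L_k$ be the lens space of dimension $2k-1$. For
$M=E^*(Y\times B\Z/p)$ there are Gysin sequences
$$0\to M/x^kM\to E^*(Y\times L_k)\to\operatorname{Ann}_M(x^k)\to0.$$
The transition maps on the right are multiplication by $x$. They form a
pro-zero tower when $M$ is a Noetherian module. Replace the factors of $BW$
by lens spaces one at a time. At each stage $M$ is finitely generated over
$A_W$, so we obtain the pro-isomorphism. The last assertion follows from the
Milnor sequence.
\end{proof}

It follows that the kernel of restriction $A_W\to A_S$ is generated by the
$e(\chi)$ with $\chi\in(W/S)^*$. We also recall from \cite{Quillen2} that
\begin{equation}\label{eq:tr}
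\Tr_S^W(1)=\prod_\chi\langle p\rangle(e(\chi)),\qquad
\langle p\rangle(x)=[p](x)/x,
\end{equation}
where $\chi$ runs over a basis of $(W/S)^*$.

Let $\fQ$ be a homogeneous prime of $A_W$. The characters with
$e(\chi)\in\fQ$ form a subgroup of $W^*$. Write it as $(W/S(\fQ))^*$.

\begin{lemma}\label{lem:primes}
{\rm (a)} $\rk S(\fQ)\leqslant n-h(\fQ)$.

{\rm (b)} The class $e_W$ is nilpotent in $A_W$ if and only if
$\rk W>w(E)$.

{\rm (c)} If $h(\fQ)=0$, every class which restricts to zero on $S(\fQ)$
vanishes in $(A_W)_\fQ$.
\end{lemma}

\begin{proof}
Consider a formal group law over a complete Noetherian local domain $D$, of
finite height $t$ over the residue field and height $s$ over the fraction
field. The Weierstrass polynomial of $[p](x)$ has degree $p^t$. Its roots, in
an algebraic closure of the fraction field, form an elementary abelian group
under the formal sum. By translation each root has the multiplicity $p^s$ of
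the root $0$. So this group has rank $t-s$.

Choose a maximal homogeneous ideal $\fm+\fa\supset\fQ$. Let $D$ be the
quotient of the corresponding completion of $A_W$ by a prime lying over
$\fQ$. Euler classes embed $S(\fQ)^*$ in the group of roots, so
$\rk S(\fQ)\leqslant h(\fm)-h(\fQ)$. This proves (a). If $e_W$ is not
nilpotent, choose $\fQ$ not containing it. Then $S(\fQ)=W$, and so
$\rk W\leqslant w(E)$.

Conversely, suppose that $\fq\subset\fm$ and
$h(\fm)-h(\fq)\geqslant r=\rk W$. We may take $\fm$ maximal. Let $D$ be the
quotient of $\widehat R_\fm$ by a prime over $\fq$, and adjoin the roots to
obtain a complete local domain $D'$. Any $r$ independent roots define a
homomorphism $A_W\to D'$ which is non-zero on $e_W$. This proves (b).

For (c), if $e(\chi)\in\fQ$ and $p\notin\fQ$ then
$\langle p\rangle(e(\chi))\notin\fQ$. This element annihilates $e(\chi)$, so
$e(\chi)$ vanishes in the localisation.
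\end{proof}

\section{Landweber exact theories}\label{sec:exact}

We regard Landweber exact spectra as $MU$-module spectra \cite{HS99}. The
following lemma lets us move statements from $E(n)$ to any other exact
theory. It is a simple case of the results of Hovey and Strickland
\cite{HS05}.

\begin{lemma}\label{lem:comod}
Let $E$ be $p$-local and Landweber exact of height $n$, and let $M$ be a
finitely presented $MU_*MU$-comodule. Then $E_*\otimes_{MU_*}M=0$ if and only
if $M_{(p)}$ is killed by a power of $I_{n+1}$. For $n=\infty$ the condition
is that $M_{(p)}=0$.
\end{lemma}

\begin{proof}
By \cite{Landweber}, $M_{(p)}$ has a finite filtration with quotients
suspensions of $(MU_*/I_j)_{(p)}$, and tensoring with $E_*$ is exact on
comodules. Finally $E_*/I_jE_*=0$ exactly when $j>n$.
\end{proof}

\begin{prop}\label{prop:exact}
Let $E$ be Landweber exact of height $n\geqslant1$.

{\rm (a)} $E$ sees every finite rank $r$ with $1\leqslant r\leqslant n$.

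{\rm (b)} A class in $E^*(BW)$ is phantom if its restrictions to all
subgroups of rank at most $n$ are phantom.
\end{prop}

\begin{proof}
Both assertions concern the reduced cohomology of $BW$, which can be tested
on finite $p$-torsion spectra. So we may localise $E$ at $p$. Write $BW^k$
for the $k$-skeleton.

(a) The theory $E(r)$ has width $r$. By Lemmas~\ref{lem:ring}
and~\ref{lem:primes}, for each $N$ there is a $k$ with $e_W^N\neq0$ in
$E(r)^*(BW^k)$. The ideal $J=e_W^N\,MU^*(BW^k)$ is the image of the map
induced by the zero section of a Thom space, so it is a finitely presented
comodule. As $E(r)_*\otimes J\neq0$, Lemma~\ref{lem:comod} gives
$E_*\otimes J\neq0$. By exactness this is the submodule of $E^*(BW^k)$
generated by the $e_W^Nc$, so one of these is non-zero.

(b) We may assume $n$ finite. First take $E=E(n)$. By Lemma~\ref{lem:ring}
the ring $A_W$ has no $p$-torsion, so all its associated primes have
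$h(\fQ)=0$. By Lemma~\ref{lem:primes} the map $A_W\to\prod_SA_S$ is
injective, where $S$ runs over the subgroups of rank at most $n$. This is a
map of finite $A_W$-modules. The Artin--Rees lemma and
Lemma~\ref{lem:ring}(b) show that for each $k$ there is an $l\geqslant k$
such that
\begin{equation}\label{eq:pro}
\ker\Big(E^*(BW^l)\to\prod_SE^*(BS^l)\Big)\longrightarrow E^*(BW^k)
\end{equation}
is zero.

Let $M$ be the image of the corresponding map for $MU$. It is a finitely
presented comodule, and for any exact $E$ the image of \eqref{eq:pro} is
$E_*\otimes M$. By Lemma~\ref{lem:comod}, the map \eqref{eq:pro} is therefore
zero for every exact $E$ of height $n$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Propositions~\ref{prop:exact}(a) and~\ref{prop:sep}, $E$-equivalence
implies $n$-conjugacy. The converse follows from
Proposition~\ref{prop:exact}(b) and Lemma~\ref{lem:phantom}. Now apply
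Proposition~\ref{prop:var}.
\end{proof}

The argument also extends the comparison behind \cite[Theorem~B]{Powell} to
compact Lie groups and all exact theories. Let $X$ be a finite $G$-CW complex
with Borel construction $X_{hG}$. A pair $(\alpha,a)$, with
$\alpha\colon W\to G$ and $a\in X^{\alpha(W)}$, gives a map $BW\to X_{hG}$.
Call $(\alpha,a)$ and $(\beta,b)$ conjugate if, for some $g\in G$, we have
$g^{-1}\beta g=\alpha$ and $g^{-1}b$ lies in the component of $a$ in
$X^{\alpha(W)}$. Define $\Ch_E(X_{hG})$ as for $BG$.

\begin{prop}\label{prop:borel}
Let $E$ be Landweber exact of height $n\geqslant1$. Two pairs induce the same
map on $\Ch_E(X_{hG})$ if and only if they are conjugate on each subgroup of
rank at most $n$.
\end{prop}

\begin{proof}
Sufficiency follows as before. For necessity we modify the proof of
Proposition~\ref{prop:sep}. Let $L$ act on $X$ through $C$. By \cite{Illman}
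we may treat $X$ as a finite $L$-CW complex. Enlarge $\rho$ so that it has
fixed vectors for the isotropy groups of all cells outside
$X^\Delta=X^{\alpha(W)}$, and replace it by a large multiple. Obstruction
theory gives an $L$-map $X\to S^\rho$ which sends the $C$-translates of the
component of $a$ in $X^\Delta$ to $0$, and the rest of $X^\Delta$ to
$\infty$.

Use the pull-back of the Thom class in place of $e(\rho)$, and transfer it
from $X_{hL}$ to $B\T\times X_{hG}$. Simplices with $B_\sigma\neq\Delta$
contribute zero, because $(S^\rho)^{B_\sigma}$ is connected. So the result
restricts to $e(\rho|_\Delta)$ along $(\alpha,a)$, and to zero along any pair
not conjugate to it. The rest of the proof is unchanged.
\end{proof}

\section{Noetherian theories}\label{sec:noeth}

In this section $E$ is a Noetherian theory, of finite height $n\geqslant1$
except in Proposition~\ref{prop:inf}. We keep the notation of
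section~\ref{sec:ring}. The first result passes to a centraliser at height
one, in the spirit of \cite{GS,Stapleton}.

\begin{prop}\label{prop:upper}
Suppose that no non-zero element of $R$ is killed by both $p$ and $v_1$. Then
$n$-conjugate homomorphisms $\alpha,\beta\colon W\to G$ induce the same map
$E^*(BG)\to E^*(BW)$.
\end{prop}

\begin{proof}
The hypothesis passes to flat $R$-modules, and hence to $A_W$ by
Lemma~\ref{lem:ring}. So every associated prime $\fQ$ of $A_W$ has
$h(\fQ)\leqslant1$. Let $y=\alpha^*x-\beta^*x$. It suffices to show that $y$
vanishes in each $(A_W)_\fQ$. If $h(\fQ)=0$, this follows from
Lemma~\ref{lem:primes}.

Suppose that $h(\fQ)=1$. Then $S=S(\fQ)$ has rank at most $n-1$. After a
conjugation we may assume that $\alpha|_S=\beta|_S$. Let $C$ be the
centraliser of $\alpha(S)$ and write $W=S\times W'$. The restrictions
$\alpha',\beta'\colon W'\to C$ are $1$-conjugate in $C$, since $\alpha$ and
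$\beta$ are conjugate on each $S\times\langle w\rangle$. Let $F$ be the
function spectrum $F(BS_+,E)$. Pulling $x$ back along $S\times C\to G$ gives
$z\in F^*(BC)$ with $y=\alpha'^*z-\beta'^*z$.

Fix $k\geqslant1$ and put $T_*(-)=v_1^{-1}MU_*(-;\Z/p^k)$. We claim that
$\alpha'_*=\beta'_*$ on $T_*(BW')$. The two homomorphisms agree on characters
of $C$. By the Atiyah--Segal theorem \cite{AS} they agree on $K^0(BC)$, and
$K^1(BC)=0$. Since also $K^1(BW';\Z/p^k)=0$, they agree in mod $p^k$
$K$-cohomology. By Pontryagin duality they agree in mod $p^k$ $K$-homology.
Given a finite subcomplex of $BW'$, their difference on its mod $p^k$
$K$-homology therefore vanishes already in some finite subcomplex of $BC$.
Apply Lemma~\ref{lem:comod}, for $K_{(p)}$, to the image of the difference in
mod $p^k$ complex bordism. This image is killed by a power of $v_1$, which
proves the claim.

Let $\Lambda=v_1^{-1}MU_*/p^k$, let $x'_i$ be the Euler classes of a basis of
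$(W/S)^*$, and put $B=\Lambda[\![x'_i]\!]/([p](x'_i))$. By Weierstrass
preparation $B$ is finite and free over $\Lambda$, and the $x'_i$ are
nilpotent in it. The Gysin sequences in homology identify $T_*(BW')$ with
$\Hom_\Lambda(B,\Lambda)$. For all large $N$ we have
$$A_S\otimes_{MU_*}B=v_1^{-1}A_W/(p^k,(x'_i)^N).$$
Let $\bar y$ be the image of $y$ in this ring. For $a\in T_*(BW')$, the
Kronecker pairing $\langle y,a\rangle$ is the image of $(1\otimes a)(\bar y)$
under the injection
$$v_1^{-1}A_S/p^k\longrightarrow\pi_*(v_1^{-1}F;\Z/p^k).$$
But $\langle y,a\rangle=\langle z,\alpha'_*a-\beta'_*a\rangle=0$. As $B$ is
free, $\bar y=0$. Now $\fQ$ contains $p$ and the $x'_i$ but not $v_1$, so
$y\in\fQ^k(A_W)_\fQ$. This holds for all $k$, and Krull's intersection
theorem completes the proof.
\end{proof}

For the next two results we use an element of the Burnside ring of $W\neq1$,
namely $p$ times its top primitive rational idempotent:
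$$\epsilon=\sum_{U\leqslant W}(-1)^jp^{(j-1)(j-2)/2}[W/U],
\qquad p^j=|W:U|.$$
The M\"obius function of the subgroup lattice is
$\mu(U,W)=(-1)^jp^{j(j-1)/2}$. So the number of $S$-fixed points of
$\epsilon$ is $p\sum_{U\supset S}\mu(U,W)$, which is $p$ for $S=W$ and $0$
otherwise. Write $\epsilon$ as a difference of two $W$-sets. These give
homomorphisms $\alpha,\beta\colon W\to\Sigma_d$ which are conjugate on every
proper subgroup, but not conjugate. We also write $\epsilon$ for the class in
$A_W$ obtained on replacing $[W/U]$ by $\Tr_U^W(1)$.

\begin{prop}\label{prop:height}
If $W$ has rank $n$, then $\alpha$ and $\beta$ are $(n-1)$-conjugate but not
$E$-equivalent.
\end{prop}

\begin{proof}
For $x=\Tr_{\Sigma_{d-1}}^{\Sigma_d}(1)$ we have
$\alpha^*x-\beta^*x=\epsilon$. Choose $\fm$ with $h(\fm)=n$, and compute in
$$A_W/(\fm+\fa^{p^n})=(R/\fm)[x_1,\ldots,x_n]/(x_1,\ldots,x_n)^{p^n}.$$
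By \eqref{eq:tr} only the terms with $j=1$ survive. Their sum is
$$v_n\sum_{a\in\F^n}(a_1x_1+\cdots+a_nx_n)^{p^n-1}.$$
By Lucas's theorem the coefficient of $\prod_ix_i^{(p-1)p^{i-1}}$ is
$(-1)^nv_n\neq0$. So $\epsilon\neq0$, and $\epsilon$ is not phantom by
Lemma~\ref{lem:ring}.
\end{proof}

The proof of the next result uses nilpotence with respect to the family of
proper subgroups; compare \cite{MNN}.

\begin{prop}\label{prop:width}
If $\rk W>w(E)$, there are a finite group $G$ and non-conjugate homomorphisms
$W\to G$ which are $E$-equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:primes}, $e_W^N=0$ for some $N$. The class $\epsilon$
vanishes on proper subgroups, so it is divisible by each $e(\chi)$ with
$\chi\neq1$. Hence $\epsilon^M=0$ for some $M$. If $y\in A_W$ vanishes on all
proper subgroups, Frobenius reciprocity gives $\epsilon y=py$. Thus
$p^My=0$.

Let $Y$ be the unit sphere in $N$ copies of the reduced regular complex
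representation of $W$. Its Euler class is zero, so $A_W\to E^*(Y_{hW})$ is
injective. The stable map
$\delta=B\alpha-B\beta\colon\Sigma^\infty BW_+\to\Sigma^\infty(B\Sigma_d)_+$
is null on every proper subgroup. The sphere $Y$ is covered by
$D=\dim Y+1$ invariant open sets, each equivariantly homotopy equivalent to a
disjoint union of orbits with proper isotropy. The usual relative product
argument shows that the $D$-fold cup power of $\delta$ is null on $Y_{hW}$.

Let $q\geqslant p^MD$ be a power of $p$ and let $G=\Sigma_d\wr\Z/q$. Let
$\alpha_q,\beta_q\colon W\to G$ be the diagonal maps into the base group.
They are not conjugate, since $\alpha$ and $\beta$ are not. For
$x\in E^*(BG)$, expand $(B\beta+\delta)^{\wedge q}$ to obtain
$$\alpha_q^*x-\beta_q^*x=\sum_{\emptyset\neq I\subset\Z/q}y_I,$$
where $y_I$ has $\delta$ in the positions indexed by $I$. Translation of $I$
does not change $y_I$, because it is induced by an inner automorphism of $G$.

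If $|I|\geqslant D$, then $y_I$ vanishes on $Y_{hW}$ and so is zero. If
$0<|I|<D$, the stabiliser of $I$ has order less than $D$, so the number of
its translates is divisible by $p^M$. Also $p^My_I=0$, since $y_I$ vanishes
on proper subgroups. Hence the sum is zero.
\end{proof}

\begin{prop}\label{prop:inf}
A Noetherian theory of infinite height sees every rank.
\end{prop}

\begin{proof}
Choose a homogeneous prime $\fm$ of $R$ containing all the $v_i$. The ring
$E_*MU=R[b_1,b_2,\ldots]$ is coherent, so the cofibre sequences defining
$MU/I_j$ show that each $E_*(MU/I_j)$ is a finitely presented module over it.
The prime $\fm[b_1,b_2,\ldots]$ contains the images of the $v_i$ under both
units. Localise at this prime. Since $E_*(MU/I_{j+1})$ contains
$E_*(MU/I_j)/v_j$, Nakayama's lemma and induction give $E_*(MU/I_j)\neq0$ for
all $j$.

The spectra $MU/I_j$ have unital products \cite{Strickland}, so the unit is
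non-zero in each of these groups, and hence in their colimit. The colimit of
the $MU/I_j$ is a wedge of suspensions of $H\F$. Therefore
$E\wedge H\F\neq0$. In the cohomology theory $E\wedge H\F$, the class $e_W$
is a unit multiple of the ordinary mod $p$ Euler class. No power of the
latter is phantom.
\end{proof}

\section{Classes killed by $p$ and $v_1$}\label{sec:torsion}

It remains to show that such classes destroy the upper bound. We first
construct a central extension which splits over all subgroups with few
generators, yet is homologically generic in a range of degrees.

Fix $m\geqslant1$ and put $\ell=2p+1$. Let $W=C_1\times\cdots\times C_\ell$,
with each $C_i$ elementary abelian of order greater than $\ell p^m$. Define
$$T=\coprod_{\rk S=m}W/S,\qquad P=\operatorname{Map}(T,\F),\qquad
N=P/\text{constants},\qquad H=N\rtimes W.$$
Let $\omega\in H^2(BH)$ be the class of the central extension
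$P\rtimes W\to H$. A subgroup $S\leqslant W$ of rank at most $m$ fixes a
point of $T$. Evaluation at that point splits the extension over
$N\rtimes S$. Thus $\omega$ vanishes on every subgroup of $H$ with at most
$m$ generators.

\begin{prop}\label{prop:onto}
The map $\omega\colon BH\to K(\Z/p,2)$ is onto in mod $p$ homology in degrees
$d\leqslant\ell+1=2p+2$.
\end{prop}

\begin{proof}
For a complex $Q$ of $\F W$-modules, write $Q^{hW}$ and $Q_{hW}$ for the
complexes computing hypercohomology and hyperhomology. Let $\nu$ be the
composite $Q^{hW}\to Q\to Q_{hW}$. We begin by factoring $\nu$. Put
$$\Psi_i(Q)=\big(Q^{h(C_{i+1}\times\cdots\times C_\ell)}\big)
_{h(C_1\times\cdots\times C_i)},\qquad0\leqslant i\leqslant\ell.$$
These are exact functors. The maps $Y^{hC_i}\to Y\to Y_{hC_i}$, for
$Y=Q^{h(C_{i+1}\times\cdots\times C_\ell)}$, induce natural transformations
$\nu_i\colon\Psi_{i-1}\to\Psi_i$ with composite $\nu$.

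\smallskip
\emph{If $Q$ is induced from a subgroup $U$ of order at most $\ell p^m$, then
every $\nu_i$ is zero in homology.} Indeed, the projection of $U$ to $C_i$ is
not onto. So $C_i=C'\times C''$, where $C'$ has order $p$ and $C''$ contains
that projection. Then $Y=\F[C']\otimes Y''$, where $Y''$ is a complex of
modules over $C_1\times\cdots\times C_{i-1}\times C''$. The map
$Y^{hC_i}\to Y_{hC_i}$ factors through $Y^{hC'}\to Y_{hC'}$. The latter is
equivalent, equivariantly for the remaining factors, to multiplication by $p$
on $Y''$. This proves the assertion.

\smallskip
Let $\mathbb{B}$ be the nerve of $\Z/p$, a simplicial abelian group with
classifying space $K(\Z/p,2)$. It acts diagonally on $\mathbb{B}^T$, and this
action commutes with that of $W$. The homotopy orbit space of $\mathbb{B}^T$
under $\mathbb{B}\times W$ is $BH$, and its projection to $K(\Z/p,2)$ is
$\pm\omega$.

Let $I$ be the augmentation ideal of the simplicial ring $\F[\mathbb{B}]$.
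Filter $\F[\mathbb{B}^T]=\F[\mathbb{B}]^{\otimes T}$ by letting $F^j$ be
spanned by the tensors with at least $j$ factors in $I$. This finite
filtration is invariant under $\mathbb{B}\times W$, and
$$F^j/F^{j+1}=\bigoplus_{J\subset T,\ |J|=j}I^{\otimes J}.$$
Let $Q^j$ be the chain complex of the homotopy orbits of $F^j$ under
$\mathbb{B}$. These complexes have the following properties.
\begin{itemize}
\item $(Q^0)_{hW}$ computes $H_*(BH)$, and $Q^0/Q^1$ is the chain complex of
$K(\Z/p,2)$ with trivial $W$-action.
\item $Q^j$ has no homology below degree $j$. This follows from the
Eilenberg--Zilber theorem, since $I$ is connected.
\item For $1\leqslant j\leqslant\ell$, the quotient $Q^j/Q^{j+1}$ is a finite
sum of complexes induced from the stabilisers of $j$-element subsets of $T$.
Such a stabiliser has order at most $jp^m$.
\end{itemize}

Let $u\in H_d(K(\Z/p,2))$ with $d\leqslant\ell+1$. As the action is trivial,
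$u$ lifts to a class $\tilde u\in H_d((Q^0/Q^1)^{hW})$. Consider its boundary
$\partial\tilde u\in H_{d-1}(\Psi_0Q^1)$. The map $\nu_j$ vanishes on the
$j$-th filtration quotient. So by induction
$\nu_j\cdots\nu_1\partial\tilde u$ comes from $H_{d-1}(\Psi_jQ^{j+1})$. For
$j=\ell$ this group is zero by connectivity. Hence $\partial\nu\tilde u=0$,
and $\nu\tilde u\in H_d(K(\Z/p,2)\times BW)$ lifts to $H_d(BH)$. Its
projection to $K(\Z/p,2)$ is $u$.
\end{proof}

We need two facts about complex cobordism, which we now localise at $p$. Let
$Q_0$ and $Q_1$ be the Milnor primitives. By Tamanoi \cite{Tamanoi} there is
a reduced class $\xi\in MU^{2p+2}(K(\Z,3))$ whose mod $p$ Thom reduction is
$Q_1\iota_3$. For a mod $p$ class $\theta$ of degree $2$, let $\xi(\theta)$
be the pull-back of $\xi$ along the integral Bockstein of $\theta$. Its Thom
reduction is $Q_1Q_0\theta$.

Secondly, the $MU$-module $Z=MU/(p,v_1)$ is a wedge of suspensions of $P(2)$,
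and $\pi_iP(2)=0$ for $0<i<2p^2-2$. So for any space $Y$ the map
$Z_d(Y)\to H_d(Y)$ is onto when $d\leqslant2p^2-2$. This range includes
$d=2p+2$ at every prime.

The class $Q_1Q_0\iota_2$ is non-zero in $H^*(K(\Z/p,2))$. By
Proposition~\ref{prop:onto}, $Q_1Q_0\omega\neq0$. We can therefore choose
$\mu\in Z_{2p+2}(BH)$ with
\begin{equation}\label{eq:mu}
\xi(\omega)\cap\mu=1\in Z_0(BH)=\F.
\end{equation}

\begin{thm}\label{thm:kappa}
For every $m\geqslant1$ there are a finite $p$-group $G$, a pair of
$m$-conjugate injections $\alpha,\beta\colon W\to G$, and a class
$\kappa\in Z^0(BG)$ such that
$$\alpha^*\kappa=0,\qquad\beta^*\kappa=\Tr_1^W(1).$$
\end{thm}

\begin{proof}
Let $M$ be the kernel of the augmentation $\F[T]\to\F$, which is the dual of
$N$. Put $G=M\rtimes W$, choose $t_0\in T$, and define
$$\alpha(w)=(0,w),\qquad\beta(w)=(wt_0-t_0,w).$$
If $S$ fixes $t\in T$, then $\beta|_S$ and $\alpha|_S$ differ by the
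coboundary of $t_0-t\in M$. So $\alpha$ and $\beta$ are $m$-conjugate.

Let $\pi\colon H\to W$ be the projection, and put
$L=H\times_WG=(N\oplus M)\rtimes W$. The projections of $L$ to $M$ and $N$
are $1$-cocycles. Let $\Omega\in H^2(BL)$ be minus their cup product under
the pairing $M\otimes N\to\F$. For $\gamma=\alpha,\beta$, let $\Omega_\gamma$
be its pull-back along $(1,\gamma\pi)\colon H\to L$. Then $\Omega_\alpha=0$,
while $\Omega_\beta$ is represented by
$$((a,w),(a',w'))\longmapsto\langle t_0-wt_0,\,wa'\rangle.$$
This is the cocycle of $P\rtimes W\to H$ obtained by lifting elements of $N$
to functions vanishing at $t_0$. So $\Omega_\beta=\omega$.

Using the slant product, define
$$\kappa=\big(\Tr_L^{H\times G}\xi(\Omega)\big)/\mu\ \in\ Z^0(BG).$$
The pull-back of the covering $BL\to BH\times BG$ along $1\times B\gamma$ is
the covering $BH\to BH\times BW$ given by the graph of $\pi$. Let $\tau$ be
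the transfer of $1$ along this covering. By Frobenius reciprocity,
$$\gamma^*\kappa=\big((\xi(\Omega_\gamma)\times1)\cdot\tau\big)/\mu
=\tau/(\xi(\Omega_\gamma)\cap\mu).$$
For $\gamma=\alpha$ this is zero. For $\gamma=\beta$, by \eqref{eq:mu}, it is
the restriction of $\tau$ to $\{*\}\times BW$, which is $\Tr_1^W(1)$.
\end{proof}

\begin{prop}\label{prop:torsion}
Let $E$ be a Noetherian theory of finite height, and suppose that some
non-zero $c\in E^*$ is killed by $p$ and $v_1$. Then the homomorphisms of
Theorem~\ref{thm:kappa} are not $E$-equivalent.
\end{prop}

\begin{proof}
We may take $c$ homogeneous. The $MU$-module $MU\wedge E$ has even homotopy.
Since $I_2$ is invariant, the element $1\wedge c$ is killed by $p$ and $v_1$
acting on the left factor. The corresponding module map from a suspension of
$MU$ thus extends over $MU/p$. By evenness, the obstruction to extending it
over $Z$ is detected on the bottom cell, where it is $v_1(1\wedge c)=0$.
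Composing with $MU\wedge E\to E$ gives a map $\phi\colon Z\to E$ of even
degree. It is $MU$-linear up to homotopy and has $\phi(1)=c$. Hence
$$\beta^*\phi(\kappa)-\alpha^*\phi(\kappa)=c\,\Tr_1^W(1).$$

Choose a maximal homogeneous ideal $\fm$ containing the annihilator of $c$,
and let $t=h(\fm)$. Then $c\neq0$ in $\widehat R_\fm$. By \eqref{eq:tr}, the
class $\Tr_1^W(1)$ is congruent modulo $\fm$ to a unit times
$\prod_ix_i^{p^t-1}$. So it belongs to a basis of the free module in
Lemma~\ref{lem:ring}(a). Therefore $c\,\Tr_1^W(1)$ is non-zero, and it is not
phantom by Lemma~\ref{lem:ring}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $r\leqslant w(E)$, then $E$ sees rank $r$ by Lemmas~\ref{lem:ring}(b)
and~\ref{lem:primes}(b), and Proposition~\ref{prop:sep} applies. If $r>w(E)$,
use Proposition~\ref{prop:width} with $W$ of rank $r$. This proves (1).

The first assertion of (2) is Proposition~\ref{prop:upper}. The second
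follows from Proposition~\ref{prop:height} if $r<n$, and from
Proposition~\ref{prop:torsion}, with $m=r$, if the torsion condition fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For $n=\infty$, combine Propositions~\ref{prop:inf}, \ref{prop:sep}
and~\ref{prop:var}. Let $n$ be finite. By Theorem~\ref{thm:sharp} and
Proposition~\ref{prop:var}, (3) implies (1), which clearly implies (2). If
(2) holds, Theorem~\ref{thm:sharp}(1) gives $m\leqslant w(E)\leqslant n$.
Theorem~\ref{thm:sharp}(2) then gives $m\geqslant n$ and the torsion
condition. So (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Take the group $H$ above with $m=2$, and let $n\geqslant2$. The proof of
Proposition~\ref{prop:torsion} gives an $MU$-linear map $Z\to K(n)$
preserving $1$. By \eqref{eq:mu}, the class $\xi(\omega)$ has non-zero image
in $K(n)^*(BH)$. Its image in $\widehat{E(n)}{}^*(BH)$ is therefore also
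non-zero.

Let $A\leqslant H$ be abelian. The extension $P\rtimes W\to H$ splits over
all $2$-generator subgroups, so the preimage of $A$ is abelian. The extension
over $A$ then splits after enlarging $\Z/p$ to $S^1$. Thus the integral
Bockstein of $\omega$ vanishes on $A$, and so does $\xi(\omega)$.

By \cite[Theorem~A]{HKR}, a class in $\widehat{E(n)}{}^*(BH)$ which vanishes
on all abelian subgroups is $p$-power torsion. If $K(n)^*(BH)$ were even,
then $\widehat{E(n)}{}^*(BH)$ would be torsion free by \cite[8.4]{HS99}. This
is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $p$ be odd and $G=PU(p)$. The image $V$ of the Heisenberg group of order
$p^3$ has rank $2$ and Weyl group $SL_2(\F)$. All its non-identity elements
are conjugate in $G$, so its automorphism group in $\An[1]$ is $GL_2(\F)$. By
Theorem~\ref{thm:exact}, a Landweber exact theory of height one identifies
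the generic points of $V\otimes\Bbbk$ under $GL_2(\F)$. One of larger height
identifies them only under $SL_2(\F)$.
\end{example}

\begin{example}
A Noetherian theory with no $p$-torsion in its coefficients satisfies
condition (3) of Theorem~\ref{thm:class} whenever its height is finite and
positive, since $p$ lies in no minimal prime. So integral Morava $K$-theory,
with coefficients $\Z_{(p)}[v_n^{\pm1}]$, realises $X_n(G)$, although it is
not Landweber exact for $n\geqslant2$. Torsion of height one is harmless:
$E(2)\times K(1)$ realises $X_2(G)$.
\end{example}

\begin{example}
The two conditions in (3) are independent. The theory $E(2)\times K(2)$ has
width and height $2$ but fails the torsion condition. The theory $E(n)/p$
satisfies the torsion condition but has width $n-1$. For $E(n)/p$ with
$n\geqslant2$, Theorem~\ref{thm:sharp} places $E$-equivalence between
$n$-conjugacy and $(n-1)$-conjugacy, and shows that in general it is neither.
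\end{example}

\begin{example}
Morava $K$-theory has width $0$, so it can miss a subgroup of order $p$. For
instance, at $p=2$ every representation of $Q_8$ restricts to the centre as a
trivial representation modulo $2$. It follows that $\var(\Ch_{K(1)}(Q_8))$ is
a point. On the other hand, for each $m$ the group $G$ of
Theorem~\ref{thm:kappa} has two points which are equal in $X_m(G)$ but
distinct in $\var(\Ch_{K(n)}(G))$ for all $2\leqslant n<\infty$.
\end{example}

\end{document}
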